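\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\CC{\mathcal{C}}
\def\CF{\mathcal{F}}
\def\CE{\mathcal{E}}
\def\CL{\mathcal{L}}
\def\Fa{\mathfrak{a}}
\def\Fb{\mathfrak{b}}
\def\eps{\varepsilon}
\def\ii{\mathrm{i}}
\newcommand{\tm}[1]{\langle #1\rangle}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\arc}{arc}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}

\title{Limit Laws for the Cycles of Mallows Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limiting structure of the long cycles of a Mallows permutation of $n$ points when its parameter $q$ tends to $1$, at any rate and from either side. The partition of finitely many points into cycles converges to a Kingman coalescent with killing, and the density profile of a cycle converges to a Wright--Fisher diffusion. For $q<1$, in the bulk of the microscopic regime, the expected cycle length is asymptotic to $\pi^2/(6(1-q)^2)$ and the limit law is an explicit series over Bessel zeros. For $q<1$ we also prove a local limit theorem in every regime.

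These results confirm conjectures of Gladkich and Peled on the case $q>1$, on the local limit, and on the exponential law of the extreme points of a cycle. Their conjecture that the two extreme points are asymptotically independent is false: the correlation tends to $5-4\zeta(3)$.
\end{abstract}

\section{Introduction}

In a uniformly random permutation of $[n]=\{1,\dots,n\}$, the cycle through a given point takes each length with probability $1/n$, and the long cycles, scaled by $n$, follow the Poisson--Dirichlet law with parameter one. This paper identifies what replaces these laws under the Mallows distribution \cite{Mal},
\[
\mu_{n,q}[\sigma]\propto q^{\inv(\sigma)},\qquad \inv(\sigma):=|\{i<j:\sigma_i>\sigma_j\}|,\qquad q>0.
\]

Let $\CC_s$ be the set of points in the cycle of $\sigma\sim\mu_{n,q}$ through $s$. For $q<1$, Gladkich and Peled \cite{GP} proved that $\E|\CC_s|$ has order $\min\{(1-q)^{-2},n\}$, and that the Poisson--Dirichlet law persists when $n(1-q)^2\to0$. In \cite[Section 5]{GP} they asked for the limit law of $|\CC_s|$ in the other regimes, and made conjectures on the diameter, on a local limit theorem and on the case $q>1$. Other work on Mallows cycles treats short cycles when $n(1-q)$ converges \cite{Muk} and cycle counts for fixed $q$ \cite{He,HMV}. To our knowledge these questions of \cite{GP} have remained open, and we answer them here.

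\smallskip
{\bf Notation:} Limits are taken along arbitrary sequences with $n\to\infty$, $q\to1$ and $q\ne1$. We write $x\approx y$ if $x/y$ lies between two positive absolute constants. Put
\[
\eps:=|\log q|,\qquad b:=\begin{cases}1&q<1,\\2&q>1,\end{cases}\qquad \gamma:=\frac{6\,\eps^2}{\pi^2b^2}.
\]
List the points as $v_1,\dots,v_n$, in the order $1,2,\dots,n$ if $q<1$ and in the order $1,n,2,n-1,\dots$ if $q>1$. Let $\tm{s}$ be the place of $s$ in this list. Thus $\tm s=s$ when $q<1$.

\begin{theorem}[Expected Cycle Length]\label{thm:mean}
Uniformly in $s\in[n]$,
\[
\E|\CC_s|=(1+o(1))\,\frac{2-e^{-\gamma\tm s}-e^{-\gamma(n-\tm s)}}{2\gamma}.
\]
Moreover, $\E|\CC_s|\approx\min\{1+\eps^{-2},n\}$ for all $n$, $s$ and $q\neq1$.
\end{theorem}

When $\gamma\tm s$ and $\gamma(n-\tm s)$ are large, the mean is therefore asymptotic to $\pi^2/(6(1-q)^2)$ for $q<1$, and to four times this for $q>1$. The order of magnitude for $q>1$ was conjectured in \cite{GP}.

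To describe the limit law, consider the Wright--Fisher diffusion on $[0,1]$ with generator
\[
\CL f(x)=x(1-x)f''(x)-xf'(x),
\]
which is absorbed at $0$. Let $X_0$ be uniform on $[0,1]$. Given $X_0$, let $(X_t)_{t\ge0}$ and $(X_{-t})_{t\ge0}$ be independent copies of the diffusion, with absorption times $T_+$ and $T_-$. After passing to a subsequence we may assume that
\begin{equation}\label{eq:alpha}
\gamma\tm s\to\alpha_-\in[0,\infty],\qquad\gamma(n-\tm s)\to\alpha_+\in[0,\infty].
\end{equation}

\begin{theorem}[Limit Law of a Cycle]\label{thm:law}
Assume \eqref{eq:alpha}. If $\alpha_-=\alpha_+=0$, then $|\CC_s|/n$ converges in distribution to $X_0$. Otherwise
\begin{equation}\label{eq:profile}
\gamma\sum_{i\in\CC_s}\delta_{\gamma(\tm i-\tm s)}\ \xrightarrow{d}\ X_t\,\mathbf 1_{[-\alpha_-,\alpha_+]}(t)\,dt
\end{equation}
as random finite measures, and $\gamma|\CC_s|$ converges to $L:=\int_{-\alpha_-}^{\alpha_+}X_t\,dt$ in distribution and with all moments. If $\alpha_-=\alpha_+=\infty$, then
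\begin{equation}\label{eq:bessel}
\E e^{-\lambda L}=1-\frac{I_1(2\sqrt\lambda)^2}{I_0(2\sqrt\lambda)^2},\qquad\text{and $L$ has density}\quad \frac x4\sum_{k\ge1}j_k^2\,e^{-j_k^2x/4}.
\end{equation}
Here $I_0,I_1$ are modified Bessel functions and $j_1<j_2<\cdots$ are the positive zeros of $J_0$.
\end{theorem}

The same process governs the extreme points of the cycle.

\begin{theorem}[Cycle Diameter]\label{thm:diam}
Let $q<1$ and assume \eqref{eq:alpha}. Then
\[
\gamma\,(s-\min\CC_s,\ \max\CC_s-s)\ \xrightarrow{d}\ (\min\{T_-,\alpha_-\},\ \min\{T_+,\alpha_+\}).
\]
Each of $T_-,T_+$ is exponential with mean $1$, and $\operatorname{Cov}(T_-,T_+)=5-4\zeta(3)=0.19\ldots$
\end{theorem}

This proves the exponential and truncated exponential laws conjectured in \cite{GP}, with rate $6/\pi^2$ in the normalization used there. It disproves the conjectured independence. It also shows that the limiting diameter is not a sum of two independent, identically distributed exponentials, since $T_-+T_+$ has mean $2$ and variance $12-8\zeta(3)\ne2$.

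Next, the convergence of the length holds point by point. The first part of the following theorem was predicted in \cite{GP} from simulations.

\begin{theorem}[Local Limit Theorem]\label{thm:llt}
Let $q<1$, assume \eqref{eq:alpha} and fix $\delta>0$.
\begin{enumerate}
\item[(i)] If $n\eps^2\to0$, then $n\,\P[|\CC_s|=k]\to1$ uniformly for $\delta n\le k\le(1-\delta)n$.
\item[(ii)] If $\alpha_-+\alpha_+>0$, then $L$ has a continuous density $f$ on $(0,\infty)$, and
$\gamma^{-1}\P[|\CC_s|=k]-f(\gamma k)\to0$ uniformly for $k\ge\delta/\gamma$.
\end{enumerate}
\end{theorem}

Our last theorem, on which the others rest, describes all cycles jointly. Given real numbers $x_1,\dots,x_k$, run the following \emph{killed coalescent}. At time $x_i$ the block $\{i\}$ is born and declared open. Each pair of open blocks merges into an open block at rate $2$. Each open block becomes closed at rate $1$, and then never changes again. Let $\Pi(x_1,\dots,x_k)$ be the final partition of $[k]$.

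\begin{theorem}[Coalescent Limit]\label{thm:coal}
Fix $k$. Uniformly over distinct $s_1,\dots,s_k\in[n]$, the partition of $[k]$ according to the cycles of $s_1,\dots,s_k$ is within $o(1)$ in total variation of $\Pi(\gamma\tm{s_1},\dots,\gamma\tm{s_k})$.

Consequently, if $\gamma n\to\beta<\infty$, the sorted cycle lengths divided by $n$ converge in distribution to the ranked frequencies of $\Pi(\beta U_1,\beta U_2,\dots)$, where the $U_i$ are independent and uniform on $[0,1]$. This limit is the Poisson--Dirichlet law with parameter one if and only if $\beta=0$.
\end{theorem}

The case $\beta=0$, $q<1$ of the second statement is due to \cite{GP}, and the case $\beta=0$, $q>1$ was conjectured there.

\subsection{Arcs and Records}
We use the diagonal exposure of \cite{GP}, which reveals the cycles as growing arcs. It is shown there that a new point joins the end of one given arc to the beginning of another with conditional probability of order $\eps^2$. This probability fluctuates with the positions of the endpoints, and our main task is to compute its average.

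The new point makes this link exactly when it is a record of one forward orbit and of one backward orbit. On the scale $1/\eps$ these orbits behave like independent random walks with logistic steps. The records of such a walk have density $\sqrt6/\pi$, and the square of this number is the constant in $\gamma$.

\subsection{Relation with other models}
The killed coalescent is Kingman's coalescent \cite{Kin} with mutations. It is the genealogy of the infinitely-many-neutral-alleles model \cite{EK}, with cycles in the role of alleles. Its moment duality with the Wright--Fisher diffusion is classical. The same objects describe Brownian paths and loop soups conditioned on their local time \cite{Ald,WY,AHS}. That is a natural continuum analogue, since a permutation visits every site exactly once, but we do not use it.

For permutations weighted by the sum of their displacements, Zhong \cite{Zho} proved analogues of the results of \cite{GP}. Drogin and Hern\'andez \cite{DH} prove exponential localization for a class of one-dimensional spatial permutations.

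\subsection{Reader's Guide}
Section~\ref{sec:prelim} recalls the exposure process. Section~\ref{sec:links} computes the rate of links. Section~\ref{sec:main} proves Theorem~\ref{thm:coal}, deduces Theorems~\ref{thm:mean}--\ref{thm:diam}, and ends with the Fourier estimates needed for Theorem~\ref{thm:llt}. Section~\ref{sec:disc} lists what remains open.

\section{Notation and Preliminaries}\label{sec:prelim}

\noindent$\bullet$ The positive constants $c,C$ may change from line to line and may depend on the number of tagged points. We write $x\lesssim y$ for $x\le Cy$, and $e^{\pm x}$ for a number in $[e^{-x},e^x]$.

\smallskip\noindent$\bullet$ Let $r(i):=n+1-i$. If $\sigma\sim\mu_{n,q}$, then $\sigma^{-1}$ and $r\sigma r$ have the same law as $\sigma$, while $r\sigma\sim\mu_{n,1/q}$.

\smallskip\noindent$\bullet$ For $q<1$ and given $\sigma_1,\dots,\sigma_{i-1}$, the value $\sigma_i$ is the $k$-th smallest unused value with probability
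\begin{equation}\label{eq:sampling}
(1-q)q^{k-1}/(1-q^{n-i+1}).
\end{equation}
With $n=\infty$ this defines the infinite Mallows permutation. The relative order of the entries in an interval of positions, or of values, given all other entries, is again Mallows with parameter $q$. See \cite[Sections 1.1 and 3.5]{GP}.

\smallskip\noindent$\bullet$ Let $A_t:=\{v_1,\dots,v_t\}$ and $B_t:=[n]\setminus A_t$. The set $B_t$ is an interval, and $A_t$ lies on $b$ \emph{sides} of it. Let $\CF_t$ be generated by the edges $i\to\sigma_i$ with both ends in $A_t$, and write $\P_t,\E_t$ for conditioning on $\CF_t$. These edges split $A_t$ into cycles (\emph{closed arcs}) and directed paths (\emph{open arcs}). An open arc runs from its \emph{tail} to its \emph{head}. The arc containing $s$ at time $t$ is $\arc_s^t$.

\smallskip\noindent$\bullet$ The new point $v=v_{t+1}$ \emph{picks} a head $h$ if $\sigma(h)=v$, and picks a tail $h'$ if $\sigma(v)=h'$. It \emph{links} $(\Fa,\Fb)$ if it picks the head of $\Fa$ and the tail of $\Fb$. This merges the two arcs if $\Fa\ne\Fb$, and closes the arc if $\Fa=\Fb$. We put
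\[
\omega_t:=\eps+\frac1{n-t}.
\]

\noindent$\bullet$ For $q<1$, let $\kappa_t$ be the number of open arcs. We use the following \emph{transition rule} \cite[Section 3.2 and Lemma 4.1]{GP}, which also holds for $n=\infty$. Given $\CF_t$, the point $t+1$ picks the $i$-th smallest head, $i\le\kappa_t$, with probability
\begin{equation}\label{eq:rule}
q^{i-1}(1-q)/(1-q^{n-t})\le\omega_t.
\end{equation}
Independently, it picks the $i$-th smallest tail with the same probability. If it picks neither a head nor a tail, it is a fixed point with probability $(1-q)/(1-q^{n-t-\kappa_t})$. In particular, the future choices, described by ranks, depend on $\CF_t$ only through $\kappa_t$.

\section{The Exposure Process and the Rate of Links}\label{sec:links}

\subsection{Switching}
Composing $\sigma$ on either side with a transposition $(y\ z)$ changes $\inv(\sigma)$ by at most $2|y-z|$. If $y,z\in B_t$, it does not change the edges inside $A_t$.

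\begin{lemma}\label{lem:switch}
Let $\Fa,\Fb$ be open arcs at time $t$, possibly equal, and let $J$ be an interval with $v=v_{t+1}\in J\subseteq B_t$. Then
\begin{equation}\label{eq:switch}
\P_t[v\text{ links }(\Fa,\Fb)]=e^{\pm4\eps|J|}\,|J|^{-2}\ \P_t[\sigma(\head\Fa)\in J,\ \sigma^{-1}(\tail\Fb)\in J].
\end{equation}
If $\eps\le1$, this probability is $O(\omega_t^2)$. In that case $\P_t[v\text{ closes a cycle}]$ is $O(\omega_t)$, and so are $\P_t[\sigma(i)=y]$ and $\P_t[\sigma(y)=i]$ for all $i\in[n]$ and $y\in B_t$.
\end{lemma}

\begin{proof}
For $y,z\in J$, the map $\sigma\mapsto(v\ y)\,\sigma\,(v\ z)$ is a bijection from the link event onto $\{\sigma(\head\Fa)=y,\ \sigma(z)=\tail\Fb\}$. Summing over $y,z$ gives \eqref{eq:switch}. Now take $|J|=\min\{n-t,\lceil1/\eps\rceil\}$, so that $|J|^{-1}\le\omega_t$. The bounds on single edges follow in the same way, with one transposition and an interval containing $y$. A cycle closes if $v$ is fixed or links some $(\Fa,\Fa)$. Summing \eqref{eq:switch} over $\Fa$ gives $O(\omega_t)$, because at most $|J|$ heads are mapped into $J$.
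\end{proof}

\subsection{The Bulk of the Graph}
The next lemma is the bulk form of Starr's limit shape \cite{Sta}; see also \cite{BC}. We prove it because we need it without any restriction on $n\eps$.

\begin{lemma}\label{lem:bulk}
Let $q<1$ and $H(a,a'):=|\{i>a:\sigma_i\le a'\}|$. If $\eps\min\{a,n-a\}\to\infty$ and $\eps(a-a')\to d$, then $\eps H(a,a')\to\log(1+e^{-d})$ in probability. Moreover, for all $t$ and $\eps\le1$,
\begin{equation}\label{eq:kappa}
\E[e^{\kappa_t};\,\kappa_t>6/\eps]\lesssim e^{-1/\eps}.
\end{equation}
\end{lemma}

\begin{proof}
The set $\sigma^{-1}([a'])$ has weight $q$ to the power of the number of pairs in which a non-member precedes a member. Hence $\P[H=k]\propto q^{k(k+a-a')}\binom{a}{a'-k}_q\binom{n-a}{k}_q$, and
\[
\frac{\P[H=k+1]}{\P[H=k]}=q^{2k+1+a-a'}\frac{(1-q^{a'-k})(1-q^{n-a-k})}{(1-q^{k+1})(1-q^{k+1+a-a'})}.
\]
This ratio decreases in $k$. When $\eps k\to x>\max\{0,-d\}$ it tends to $1/((e^x-1)(e^{x+d}-1))$, which crosses $1$ at $x=\log(1+e^{-d})$. So the probabilities decay geometrically on both sides of that point. Finally $\kappa_t=H(t,t)$, for which the ratio is at most $e^{-9}$ once $k\ge5/\eps$. This gives \eqref{eq:kappa}.
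\end{proof}

Let $\varphi(x):=e^x/(1+e^x)^2$ be the logistic density, whose variance is $\pi^2/3$. By inclusion and exclusion, under the same assumption on $a$ and for bounded intervals $J,J'\subset\mathbb R$,
\begin{equation}\label{eq:permuton}
\eps\,|\{i:\eps(i-a)\in J,\ \eps(\sigma_i-a)\in J'\}|\to\int_J\int_{J'}\varphi(y-x)\,dy\,dx\quad\text{in probability}.
\end{equation}
For $q>1$ these statements apply to $r\sigma$.

\begin{lemma}\label{lem:jump}
Fix $M>0$ and suppose that $\eps\min\{t,n-t\}\to\infty$. For any $\CF_t$-measurable choice of a head $h$,
\[
\P[\sigma(h)\in B_{t+\lfloor bM/\eps\rfloor}]\le Ce^{-M}+o(1).
\]
The same holds for the preimage of a tail.
\end{lemma}

\begin{proof}
Fix a side. Let $\kappa$ be the number of heads on it, and $\kappa'$ the number of those mapped into $B_{t+\lfloor bM/\eps\rfloor}$. Exchange the images of two of these $\kappa$ heads. This preserves the edges inside $A_t$. It changes $\inv(\sigma)$ by at most $2\kappa$, since a point that lies between them and whose image lies between their images is also such a head. So, for $h$ on this side, the conditional probability in question is at most $e^{2\eps\kappa}\E_t[\kappa'/\kappa]$. By Lemma~\ref{lem:bulk} and the symmetries, $\eps\kappa\to\log2$ and $\eps\kappa'\le e^{-M}+o(1)$ in probability. For tails, apply this to $\sigma^{-1}$.
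\end{proof}

\subsection{The Closing Time of an Arc}

\begin{lemma}\label{lem:tail}
Let $p:=e^{-\eps}$ and $\bar\eps:=1-p$. For all $n$, $q\ne1$, $s$ and $0\le j\le n-\tm s$,
\[
\P[\arc_s^{\tm s+j}\text{ is open}]\lesssim e^{-c\bar\eps^2j}.
\]
Consequently, if $\Delta$ is the diameter of the set $\{\tm{s_0},\dots,\tm{s_k}\}$, then
\begin{equation}\label{eq:decay}
\P[s_0,\dots,s_k\text{ lie in one cycle}]\lesssim e^{-c\bar\eps^2\Delta}.
\end{equation}
\end{lemma}

\begin{proof}
The second claim follows from the first, since the arc of the earliest point must stay open until the latest point is exposed. For the first we may assume $j\ge C\bar\eps^{-2}$. Let $t=ba$ be the largest multiple of $b$ not exceeding $\tm s+j/2$.

{\bf Passing to infinite permutations.} Take $b$ independent infinite Mallows permutations with parameter $p$, which we call copies. Except with probability $2p^{(n-t)/2}/\bar\eps\lesssim e^{-c\bar\eps^2j}$, their first $a$ values are all at most $n/b$. Put $\sigma'=\sigma$ if $q<1$ and $\sigma'=r\sigma$ if $q>1$. Sample the first $a$ values of $\sigma'$ by \eqref{eq:sampling}, and for $b=2$ sample the first $a$ values of $r\sigma'r$ in the same way. Any outcome in which all these values are at most $n/b$ is at least as likely as it is for the copies. So we may assume that the edges inside $A_t$ are generated by the copies.

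A \emph{stage} consists of one step of the transition rule in each copy. For $q>1$ it adds a point $u$ on the left and a point $u'$ on the right. The first copy decides which left head is picked by $u'$ and which right tail is picked by $u$. The second copy decides the mirror image. A fixed point of a copy is an edge between $u$ and $u'$.

{\bf The number of arcs.} In each copy, $\kappa$ rises with probability $p^{2\kappa+1}$ and falls with probability $(1-p^\kappa)^2$. Since $p\le e^{-\bar\eps}$, the drift of $V_1:=e^{\bar\eps\kappa}$ is at most
\[
2\bar\eps V_1^{-1}-\tfrac12\bar\eps V_1(1-V_1^{-1})^2\le3\bar\eps-\tfrac12\bar\eps V_1.
\]
Let $V$ be the sum of $V_1$ over the copies. Then $\E V\le12$ at all times. After a \emph{round} of $\lceil8/\bar\eps\rceil$ stages, the conditional mean of $V$ is at most half its initial value plus $12$.

{\bf Closing within a round.} We claim that if $V\le48$ at the start of a round, then a given open arc closes during the round with probability at least $c_0\bar\eps$. Initially $\kappa\le4/\bar\eps$ in each copy. If $p\le1/2$, then with probability at least $4^{-16}$ all copies have $\kappa=0$ after eight stages, and every arc is then closed.

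If $p>1/2$, then $p^\kappa\ge c$ throughout the round. Call an arc \emph{balanced} if its head and tail lie on the same side. In one stage a balanced arc closes with probability at least $c\bar\eps^2$, and is untouched with probability at least $p^2$. An unbalanced arc becomes balanced with probability at least $c\bar\eps$: it suffices that its head is picked, that the picking point gets no image, and that its tail is not picked. Hence the probability $x_i$ of being balanced or closed after $i$ stages satisfies $x_{i+1}\ge p^2x_i+c\bar\eps(1-x_i)$. It follows that $x_i\ge c$ for $i\ge1/\bar\eps$. Summing the closing probabilities over the remaining stages proves the claim.

{\bf Iteration.} Put $K:=13/c_0$ and $Z:=(V+K/\bar\eps)\mathbf 1\{\text{the arc of $s$ is open}\}$. Consider the cases $V\le48$ and $V>48$ separately. In both, while the arc is open, one round decreases the conditional mean of $Z$ by at least $V/4\ge c\bar\eps Z$. There are at least $c\bar\eps j$ rounds between $\tm s$ and $t$, and the lemma follows.
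\end{proof}

\subsection{The Rate of Links}
Put $\ell:=\lceil\eps^{-3/2}\rceil$, so that $\eps\ell\to\infty$ and $\eps^2\ell\to0$.

\begin{proposition}\label{prop:link}
Let $2\ell\le u\le n-\ell$ and $s,s'\in A_{u-\ell}$, possibly with $s=s'$. Let $E\in\CF_{u-\ell}$ be an event on which the arcs of $s$ and $s'$ are open at time $u-\ell$. Then, uniformly in these choices,
\[
\P[E,\ v_{u+1}\text{ links }(\arc_s^u,\arc_{s'}^u)]=\gamma\,\P[E]+o(\gamma).
\]
\end{proposition}

We use two classical results on random walks. They are the Markov renewal theorem \cite[Section VII.4]{Asm}, applied to the ladder heights and the parities of the ladder epochs, and Spitzer's formula $\E H=\sqrt{\operatorname{Var}/2}$ for the first ascending ladder height $H$ of a symmetric continuous walk \cite[Section XVIII.5]{Fel}.

\begin{fact}\label{fact:walk}
Start a random walk with step density $\varphi$ at $-x$, and stop it when it first becomes positive. As $x\to\infty$, the stopping position and the parity of the stopping time become independent. The parity becomes uniform, and the position has limiting distribution function $F(d)=\E\min\{H,d\}/\E H$. Since $\E H=\pi/\sqrt6$, we have $F(d)/d\to\sqrt6/\pi$ as $d\to0$.
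\end{fact}

\begin{proof}[Proof of Proposition~\ref{prop:link}]
By Lemma~\ref{lem:switch}, the probability that one of the two arcs closes during $(u-\ell,u]$ is $O(\ell\eps^2)=o(1)$. Let $y^*$ and $z^*$ be the first points of $B_u$ on the forward orbit of $s$ and on the backward orbit of $s'$. Fix $\eta>0$, and fix $d$ with $1/d$ a positive integer. We shall find an interval $J\subset B_u$ with endpoint $v_{u+1}$ and $\eps|J|\to d$ such that
\begin{equation}\label{eq:goal}
\big|\P[E,\ y^*\in J,\ z^*\in J]-\P[E]\,(F(d)/b)^2\big|\le C\eta+o(1).
\end{equation}
The proposition then follows from \eqref{eq:switch} and Fact~\ref{fact:walk}, on letting $\eta\to0$ and then $d\to0$.

{\bf Cells and itineraries.} We choose large integers $M,K,R,D$, in this order, with $M$ even and $dD$ an integer. Put $w:=\lfloor1/(D\eps)\rfloor$ and $t:=u-bKDw$. On each side, cut $B_t\setminus B_u$ into $KD$ \emph{cells} of $w$ consecutive points, and continue into $B_u$ with $D$ further cells. Give the cells the \emph{heights} $-K+1/D,\dots,0,1/D,\dots,1$, increasing towards $B_u$. The rest of $B_u$ is one class of height $\infty$. Let $J$ be the union of the cells with heights in $(0,d]$ on the side of $v_{u+1}$.

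Let $\hat\sigma$ be the first-return map of $\sigma$ to $B_t$. The \emph{true itineraries} start at
\[
y_0:=\sigma(\head\arc_s^t),\qquad z_0:=\sigma^{-1}(\tail\arc_{s'}^t),
\]
follow $\hat\sigma$ and $\hat\sigma^{-1}$ respectively, and stop on entering $B_u$. The \emph{blurred itineraries} start at the same points and stop in the same way, but use
\[
y_{i+1}:=\hat\sigma(y_i'),\qquad z_{i+1}:=\hat\sigma^{-1}(z_i'),
\]
where $y_i'$ and $z_i'$ are independent uniform points in the cells of $y_i$ and $z_i$. Given $\sigma$, the two blurred sequences of cells are independent Markov chains.

Let $S$ be the walk with steps $\lfloor D\xi+U\rfloor/D$, where $\xi$ has density $\varphi$ and $U$ is uniform on $[0,1]$. If $q>1$, let it change side at every step. By \eqref{eq:permuton}, for all $\sigma$ outside an event of probability $o(1)$, a blurred step can be coupled with a step of $S$ with error $o(1)$, unless $S$ lands at height at most $-K$. In particular each blurred step enters $B_u$ with probability at least $c(K)>0$. For large $R$, both blurred itineraries therefore stop within $R$ steps with probability at least $1-\eta-o(1)$.

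{\bf True and blurred itineraries are close.} Suppose the blurred itineraries stop at $y_k$ and $z_{k'}$, with $k,k'\le R$. We claim that the points $y_i,y_i'$ ($i<k$) and $z_i,z_i'$ ($i<k'$) are distinct, except with probability $o(1)$. Indeed, $y_0=z_0\in A_u$ would be a link during $(t,u]$. Each later point is uniform on a set of $w\to\infty$ points, given everything that precedes the blurring which produces it. The only remaining coincidence is that $y_i'$ or $z_i'$ is a fixed point of $\hat\sigma$. Such a point closes a cycle, and by Lemma~\ref{lem:switch} the expected number of closings during $(t,u]$ is $O(K)=o(w)$.

When the points are distinct, put
\[
\sigma^*:=\prod_{i<k}(y_i\ y_i')\prod_{i<k'}(z_i\ z_i')\circ\sigma .
\]
It has the same edges inside $A_t$ as $\sigma$. Its true itineraries are $(y_0',\dots,y_{k-1}',y_k)$ and $(z_0,\dots,z_{k'})$, so they pass through the same cells as the blurred itineraries of $\sigma$. Also $\mu_{n,q}[\sigma^*]\ge e^{-4R/D}\mu_{n,q}[\sigma]$. The blurred outcome has probability $\mu_{n,q}[\sigma]\,w^{-k-k'}$. It can be recovered from $\sigma^*$ and the points $(y_i)_{i<k}$, $(z_i')_{i<k'}$, for which there are at most $w^{k+k'}$ choices. Hence the true and blurred sequences of cells, each taken jointly with $\CF_t$, have laws within $4R/D+\eta+o(1)$ in total variation.

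{\bf The overshoot.} Apply Lemma~\ref{lem:jump} at time $u-bMDw$. For large $M$, except with probability $\eta+o(1)$, the first height above $-M$ on each true itinerary is at most $-M/2$. The same then holds for the blurred itineraries, up to $C\eta$.

We choose $M$ so large that, from any point of $[-M,-M/2]$, the logistic walk first becomes positive in $(0,d]$ and on a prescribed side with probability within $\eta$ of $F(d)/b$. We choose $K$ and $R$ so large that, with probability at least $1-\eta$, it becomes positive within $R$ steps and before reaching $-K$. During $R$ steps $S$ stays within $R/D$ of the logistic walk. Since $\varphi$ is bounded, replacing the walk by $S$ changes these probabilities by $O(R^2/D)$, which is at most $\eta$ for large $D$. Now apply the strong Markov property, given $\sigma$, to the two independent blurred chains at their first heights above $-M$. This gives \eqref{eq:goal}.
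\end{proof}

\section{Main Theorems}\label{sec:main}

\subsection{Coalescent Limit}\label{sec:coal}
In this section we prove Theorem~\ref{thm:coal}. In the killed coalescent, each \emph{ordered} pair of open blocks, equal or not, is linked at rate $1$. If $j$ blocks are open and no more are born, the successive links build a uniform permutation of the $j$ blocks, and the final partition consists of its cycles.

Fix a large $m$. Let $Y_t$ be the partition of $\{i:\tm{s_i}\le t\}$ by arcs at time $t$, with the blocks labelled open or closed. We call $\tm{s_i}$ a birth time. We first show that
\begin{equation}\label{eq:Y}
\text{for $t\le n-m$, the law of $Y_t$ is within $O(1/m)+o(1)$ of the coalescent at time $\gamma t$.}
\end{equation}
By Lemma~\ref{lem:switch}, a birth simply adds an open singleton, except with probability $O(\eps+1/m)$. At other times $Y$ changes only through a link between two tagged arcs.

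Call $u$ \emph{regular} if $2\ell\le u\le n-\ell$ and there is no birth in $(u-\ell,u+1]$. There are $O(\ell)$ irregular times. The probability of a link between tagged arcs at one of them, before time $n-m$, is at most $C\sum\omega_u^2\lesssim\ell\eps^2+1/m$. These times have total length $O(\gamma\ell)=o(1)$ for the coalescent.

For regular $u$ we have $\P[Y_u\ne Y_{u-\ell}]=o(1)$, and each link has probability $O(\gamma)$ given $\CF_u$. Apply Proposition~\ref{prop:link} to the events $\{Y_{u-\ell}=y\}$. It shows that the laws $\nu_u$ of $Y_u$ satisfy
\[
\nu_{u+1}=\nu_u(1+\gamma Q)+o(\gamma)=\nu_ue^{\gamma Q}+o(\gamma),
\]
where $Q$ is the generator of the coalescent. Markov kernels contract total variation, so the errors add. They total $o(1)$ over the $T/\gamma$ steps that follow a birth, for any fixed $T$. After these steps all blocks in both processes are closed, except with probability $O(e^{-cT})$ by Lemma~\ref{lem:tail}, and nothing changes until the next birth. Letting $T\to\infty$ proves \eqref{eq:Y}.

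As in \cite{GP}, we finish with the last $m$ points, $W:=B_{n-m}$. Represent each open tagged arc by the point $\sigma^{-1}(\tail)\in W$, and each $s_i\in W$ by itself. By Lemma~\ref{lem:switch} the representatives are distinct, except with probability $O(\eps+1/m)$. Replace $\sigma$ by $\tau\sigma$, where $\tau$ permutes $W$. This preserves $Y_{n-m}$ and the representatives, composes the first-return map to $W$ with $\tau$, and changes the weight by a factor $e^{\pm\eps m^2}\to1$. So the representatives are partitioned as by a uniform permutation, up to an error $o(1)$. The coalescent does the same, since its remaining births occur within time $\gamma m\to0$. Letting $m\to\infty$ proves the first assertion.

For the second, take the $s_i$ independent and uniform. The law of $\Pi(x_1,\dots,x_k)$ is continuous in $x$, so the sampled partitions converge to $\Pi(\beta U_1,\dots,\beta U_k)$. Convergence of exchangeable partitions is equivalent to convergence of their ranked frequencies, by Kingman's correspondence \cite[Chapter 2]{Pit}. For $\beta=0$ we obtain the partition given by a uniform permutation, and hence the Poisson--Dirichlet law. For $\beta>0$, two samples lie in the same block with probability $\frac12\E e^{-\beta|U_1-U_2|}<\frac12$, so the law is different.\qed

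\subsection{Cycle Length}
In this section we prove Theorems~\ref{thm:mean} and~\ref{thm:law}.

\begin{lemma}\label{lem:dual}
For all real $x_1,\dots,x_k$, we have $\P[\Pi(0,x_1,\dots,x_k)\text{ has one block}]=\E\prod_iX_{x_i}$.
\end{lemma}

\begin{proof}
Let $S_t$ be the semigroup of the diffusion, acting on polynomials that vanish at $0$. Since $\CL f=x((1-x)f')'$, it is symmetric with respect to the measure $dx/x$. Moreover
\[
\CL x^j=j(j-1)x^{j-1}-j^2x^j,
\]
which matches the rates of the coalescent with $j$ open blocks. Sort the birth times as $t_0\le\dots\le t_k$, and define $f_0:=x$ and $f_i:=x\,S_{t_i-t_{i-1}}f_{i-1}$. The coefficient of $x^j$ in $f_k$ is then the probability that, just after the last birth, $j$ blocks are open and none is closed. These $j$ blocks end in one block with probability $1/j$. So the required probability is $\int_0^1f_k\,dx/x$.

Use the symmetry to move the operators belonging to times after $0$ to the other side of the integral. The result is $\int_0^1F_-F_+\,dx$, where $F_-(x)$ and $F_+(x)$ are the expectations, given $X_0=x$, of the products over the times sorted before and after $0$.
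\end{proof}

In particular $\E X_t=\frac12e^{-|t|}$. Suppose that $\alpha_-+\alpha_+>0$, and let $g$ be bounded and continuous. The $k$-th moment of the integral of $g$ against the left side of \eqref{eq:profile} is
\[
\gamma^k\sum_{s_1,\dots,s_k}\ \prod_i g\big(\gamma(\tm{s_i}-\tm s)\big)\ \P[s_1,\dots,s_k\in\CC_s].
\]
By \eqref{eq:decay} the sum is dominated, and the terms with repeated points are negligible. By Theorem~\ref{thm:coal} and Lemma~\ref{lem:dual} it converges to the $k$-th moment of $\int_{-\alpha_-}^{\alpha_+}g(t)X_t\,dt$. These moments are at most $C^kk!$, again by \eqref{eq:decay}, so they determine the law. This proves \eqref{eq:profile} and the convergence of $\gamma|\CC_s|$. If $\gamma n\to0$, the same computation gives $\E(|\CC_s|/n)^k\to\E X_0^k$.

The case $k=1$, applied along subsequences, gives the asymptotic formula in Theorem~\ref{thm:mean}. That formula implies $\E|\CC_s|\approx\min\{1+\eps^{-2},n\}$ when $n$ is large and $\eps$ is small. In the remaining cases $\E|\CC_s|\approx1$, by \eqref{eq:decay}.

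It remains to prove \eqref{eq:bessel}. Put $z:=2\sqrt\lambda$. The function $u(x):=I_0(z\sqrt{1-x})/I_0(z)$ is entire, with $u(0)=1$ and $\CL u=\lambda xu$. Hence $u(X_t)\exp(-\lambda\int_0^tX)$ is a bounded martingale. We check in the next section that $T_+<\infty$ almost surely, so $\E[\exp(-\lambda\int_0^\infty X)\mid X_0]=u(X_0)$. The two halves of $X$ are conditionally independent, and therefore
\[
\E e^{-\lambda L}=\int_0^1u(x)^2\,dx=\frac{2}{I_0(z)^2}\int_0^1yI_0(zy)^2\,dy=1-\frac{I_1(z)^2}{I_0(z)^2}.
\]
The ratio $\rho:=I_1/I_0$ satisfies $1-\rho^2=\rho'+\rho/z$. The product formula for $I_0$ gives $\rho=\sum_k2z/(z^2+j_k^2)$. Thus $\E e^{-\lambda L}=\sum_k4j_k^2/(4\lambda+j_k^2)^2$, which we invert term by term.\qed

\subsection{Cycle Diameter}
In this section we prove Theorem~\ref{thm:diam}. By symmetry and $S_tx=e^{-t}x$, we have $\int_0^1S_tf\,dx=e^{-t}\int_0^1f\,dx$ for polynomials $f$ vanishing at $0$. Taking $f=1-(1-x)^k$ and $k\to\infty$ gives $\P[T_\pm>t]=e^{-t}$.

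The theorem is trivial if $\alpha_-=\alpha_+=0$, so assume otherwise. By \eqref{eq:Y} with one tagged point, $\P[\gamma(\max\CC_s-s)>x]\to e^{-x}$ for $0<x<\alpha_+$. So $\gamma(\max\CC_s-s)$ converges in distribution to $\min\{T_+,\alpha_+\}$. By reversal the same holds for the minimum.

Take a subsequential joint limit of these two variables and the measure \eqref{eq:profile}. The limit of $\gamma(\max\CC_s-s)$ is at least the right endpoint $\min\{T_+,\alpha_+\}$ of the support of the limiting measure. The two have the same law, so they are equal almost surely. The minimum is identified in the same way, which proves the joint convergence.

Finally, $w(x):=\int_0^x\frac{-\log y}{1-y}\,dy$ is bounded and satisfies $w(0)=0$ and $\CL w=-1$ on $(0,1]$. Hence $\E[T_\pm\mid X_0]=w(X_0)$. Integrating by parts twice,
\[
\E[T_-T_+]=\int_0^1w^2\,dx=-2\int_0^1w(x)\log x\,dx=2-2\int_0^1\frac{y\log^2y}{1-y}\,dy=6-4\zeta(3).\qed
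\]

\subsection{Local Limit Theorem}
In this section we prove Theorem~\ref{thm:llt}. Throughout, $q<1$, $\eps$ is small and $n$ is large. For a frequency $0<\theta\le\pi$ we put
\[
N:=\min\{n,\eps^{-2}\},\qquad\beta:=N\eps^2,\qquad\Lambda:=N\theta.
\]

{\bf A shuffled permutation.} When $n\eps^2\to0$ we work with a modified law. Put $\bar n:=\min\{n,1/\eps\}\ge\sqrt n$ and $m:=\lfloor\bar n^{3/5}\rfloor$. Let $\tilde\P$ be the law of $\tau\sigma$, where $\tau$ is an independent uniform permutation of the last $m$ points. Uniformly over events $\mathcal A$,
\begin{equation}\label{eq:tilde}
\P[\mathcal A]=(1+o(1))\,\tilde\P[\mathcal A]+O(e^{-m^{1/5}}).
\end{equation}
To see this, it suffices to compare $\mu_{m,q}$ with the uniform law. Under the latter, $\inv$ is a sum of $m$ independent variables with values in $[0,m]$. By Hoeffding's inequality it is within $m^{8/5}$ of its mean, except with probability $2e^{-2m^{1/5}}$. Since $\eps m^{8/5}\to0$ and $\eps^2m^3\to0$, Hoeffding's lemma shows that the density of $\mu_{m,q}$ is $1+o(1)$ on this event and has a bounded second moment. The Cauchy--Schwarz inequality handles the complement.

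\begin{proposition}\label{prop:fourier}
\begin{enumerate}
\item[(i)] For each fixed $j\ge1$, we have $|\E[(|\CC_s|/N)^je^{\ii\theta|\CC_s|}]|\lesssim(\beta\Lambda)^{-j/2}$. If $n\eps^2\to0$, the same holds under $\tilde\P$.
\item[(ii)] Let $\psi(x):=x^{80}(1-x)^{80}$. If $n\eps^2\to0$ and $1\le\Lambda\le\beta^{-2}$, then $|\tilde\E[\psi(|\CC_s|/n)e^{\ii\theta|\CC_s|}]|\lesssim\Lambda^{-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:llt}]
Suppose that $\alpha_-+\alpha_+>0$, so that $\beta$ is bounded below. By part (i) with $j=4$, the functions $\xi\mapsto\E[(\gamma|\CC_s|)^4e^{\ii\xi\gamma|\CC_s|}]$ are $O(1/(1+\xi^2))$ for $|\xi|\le\pi/\gamma$. By Theorem~\ref{thm:law} they converge pointwise to $\E[L^4e^{\ii\xi L}]$. Fourier inversion and dominated convergence show that $L>0$ has a continuous density $f$ on $(0,\infty)$ and that
\[
\sup_k\ (\gamma k)^4\,\big|\gamma^{-1}\P[|\CC_s|=k]-f(\gamma k)\big|\to0.
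\]
Now suppose that $n\eps^2\to0$. The bound in part (ii) extends to $\Lambda>\beta^{-2}$, by applying part (i) to each monomial of $\psi$. The same inversion gives $\sup_k\psi(k/n)\,|n\tilde\P[|\CC_s|=k]-1|\to0$. We conclude by \eqref{eq:tilde}, whose additive error is $o(1/n)$.
\end{proof}

Both parts of the proposition rely on a supply of arcs with length of order $1/\theta$.

\begin{lemma}\label{lem:scales}
There is a constant $K\ge2$ with the following property. Let $0<\lambda\le1/K$ and $g:=\min\{\lambda n,\sqrt\lambda/\eps\}$. Suppose that either
\[
\text{(a)}\quad t\ge1/(\eps\sqrt\lambda)\ \text{ and }\ n-t\ge1/\eps,\qquad\text{or}\qquad\text{(b)}\quad t=n-\lfloor g\rfloor.
\]
Then, with probability at least $1-Ce^{-cg}$, at least $cg$ open arcs at time $t$ have length in $[1/(K\lambda),K/\lambda]$.
\end{lemma}

\begin{proof}
We may assume that $g$ is large. Put $g_\Fa:=1-e^{-\lambda|\Fa|}$, and let $G_u=G_u(\lambda)$ be the sum of $g_\Fa$ over the open arcs at time $u$. Suppose the new point picks the head of $\Fa$ and the tail of $\Fb$, where an absent arc has $g_\Fa=0$. If no cycle closes, $G$ has a \emph{gain} $(1-e^{-\lambda})(1-g_\Fa)(1-g_\Fb)\le\lambda$ and a \emph{loss} $g_\Fa g_\Fb$. If a cycle closes, it has only a loss $g_\Fa$. By \eqref{eq:rule}, the conditional mean of the loss is at most $\omega_u^2(G_u^2+G_u)$. It is at least $c\eps^2G_u^2$ when $\kappa_u\le6/\eps$.

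{\bf Upper bound.} Let $x:=C\sqrt\lambda/\eps$ with $C$ large. Always $\E_ue^{G_{u+1}}\le e^\lambda e^{G_u}$. If $G_u\ge x$ and $\kappa_u\le6/\eps$, the loss improves this to $\E_ue^{G_{u+1}}\le e^{-\lambda}e^{G_u}$. Using $G_u\le\kappa_u$ and \eqref{eq:kappa}, we get
\[
\E e^{G_{u+1}}\le e^{-\lambda}\E e^{G_u}+(e^\lambda-e^{-\lambda})(e^x+C).
\]
Hence, for all $\lambda\le1$, all $t$ and all $y\ge0$,
\begin{equation}\label{eq:Gup}
\P[G_t(\lambda)>C\sqrt\lambda/\eps+y]\lesssim e^{-y}.
\end{equation}
Also $G_t(\lambda)\le\min\{\lambda n,n-t\}$ deterministically.

{\bf Lower bound.} In both cases $\min\{\lambda t,n-t\}\ge g/2$. Consider the last $\lfloor g/(2\lambda)\rfloor$ steps before $t$. On them $\omega_u\le3/g$ and $\sum\omega_u^2\le5/g$. Let $y:=c_0g$ with $c_0$ small, and call a step \emph{low} if $G_u\le y+1$.

The conditional means of the losses at low steps sum to at most $Cy^2/g\le y/10$. Each loss is at most $1$. By the exponential Markov inequality, these losses total at most $y/2$, except with probability $e^{-cg}$. At a low step the gain is at least $\lambda/8$ with conditional probability at least $1/2$. Indeed, $g_\Fa$ and $g_\Fb$ have conditional means at most $\omega_uG_u\le Cc_0$, and a cycle closes with probability $O(1/g)$. So, except with probability $e^{-cg}$, either some step is not low or the gains total at least $y$. In the first case $G$ is at least $y$ just after the last step that is not low. In both cases $G_t\ge y/2$, outside an event of probability $Ce^{-cg}$.

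{\bf Conclusion.} Arcs longer than $K/\lambda$ contribute at most $2G_t(\lambda/K)$ to $G_t(\lambda)$. Arcs shorter than $1/(K\lambda)$ contribute at most $2G_t(K\lambda)/K$. By \eqref{eq:Gup} and the deterministic bounds, both contributions are at most $Cg/\sqrt K$, except with probability $Ce^{-g/K}$. For large $K$, the remaining arcs contribute at least $y/4$.
\end{proof}

Call a length $l$ \emph{useful} if $\theta l\in[K^{-2},\pi]$, so that $|1-e^{\ii\theta l}|\ge c$. If $\theta>K^{-2}$, the length $1$ is useful. If $\theta\le K^{-2}$, we apply the lemma with $\lambda:=K\theta$. The arcs $\Fb$ that it provides have $|\Fb|+1$ useful, and we call such arcs useful too.

\begin{proof}[Proof of Proposition~\ref{prop:fourier}(i)]
Let $x_0=s,x_1,\dots,x_j$ be points, which we call marked. Let $\Delta$ be their diameter and $\CE$ the event that they lie in one cycle. We claim that
\begin{equation}\label{eq:marked}
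\big|\E[e^{\ii\theta|\CC_s|};\CE]\big|\lesssim e^{-c\Delta\eps\sqrt\theta}+e^{-c\sqrt\theta/\eps}.
\end{equation}
This implies the proposition, on summing over $x_1,\dots,x_j$ and dividing by $N^j$. Indeed, the first term contributes $O((N\eps\sqrt\theta)^{-j})=O((\beta\Lambda)^{-j/2})$. The second may be replaced by its minimum with $\P[\CE]$. It then contributes $O(e^{-c\sqrt\theta/\eps})$, by \eqref{eq:decay} if $N<n$ and trivially if $N=n$. This is small enough, since $\sqrt\theta/\eps\ge N\eps\sqrt\theta$.

To prove \eqref{eq:marked} we may assume that $\Delta\eps\sqrt\theta$ and $\sqrt\theta/\eps$ are large. Take at least $c\Delta\eps$ consecutive intervals $J_i=(t_i,t_{i+1}]$ of length $\lfloor1/\eps\rfloor$ in the middle third of the span of the marked points. They end before $n-8/\eps$. So they are unaffected by the shuffle, and the argument applies to $\tilde\P$ as well.

Let $\Fa$ be the arc of the smallest marked point. Say that the process is \emph{alive} if no marked point lies in a closed arc. On $\CE$ it is alive at all the times $t_i$. Let $\Sigma_t$ record whether it is alive and, for each open arc, the ranks of its head and tail, the marked points in it, and its length. The one exception is that \emph{the length of $\Fa$ is not recorded}. By the transition rule $\Sigma$ is a Markov chain. Given all the $\Sigma_{t_i}$, the increments $D_i$ of $|\Fa|$ over the intervals $J_i$ are independent of each other and of the evolution outside these intervals. Therefore
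\[
\big|\E[e^{\ii\theta|\CC_s|};\CE]\big|\le\E\Big[\prod_i|\phi_i|;\ \text{alive at all }t_i\Big],\qquad\phi_i:=\E[e^{\ii\theta D_i}\mid\Sigma_{t_i},\Sigma_{t_{i+1}}].
\]
Call $i$ \emph{good} if $J_i$ contains no marked point, $\kappa_{t_i}\le6/\eps$, and, in case $\theta\le K^{-2}$, there are at least $c\sqrt\theta/\eps$ useful unmarked arcs at time $t_i$. By Lemma~\ref{lem:scales}(a), \eqref{eq:kappa} and Markov's inequality, at least half of the indices are good, except with probability $Ce^{-c\sqrt\theta/\eps}$. So \eqref{eq:marked} follows by successive conditioning, once we show that
\begin{equation}\label{eq:contract}
\E[1-|\phi_i|^2\mid\Sigma_{t_i}]\ge c\sqrt\theta\qquad\text{if $i$ is good and the process is alive at $t_i$}.
\end{equation}

Suppose first that $\theta\le K^{-2}$. For a useful unmarked arc $\Fb$ at time $t_i$ and points $u<u'$ in $J_i$, consider the event that
\[
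\sigma(\head\Fa)=u,\qquad\sigma(u)=\tail\Fb,\qquad\sigma(\head\Fb)=u',\qquad\text{no cycle closes during $J_i$},
\]
where the heads and the tail are those at time $t_i$. Its conditional probability is at least $c\eps^3$. Indeed, $\kappa\le7/\eps$ throughout $J_i$. So step $u$ makes the required link with probability at least $c\eps^2$, and step $u'$ picks the required head and no tail with probability at least $c\eps$. Every other step closes a cycle or picks one of the three endpoints with probability $O(\eps)$. These events are disjoint, so their union has probability at least $c\sqrt\theta$.

If $\theta>K^{-2}$, let $\Fb$ be empty and require instead that $\sigma(\head\Fa)=u$, $\sigma(u)=u'$ and no cycle closes. Each such event has probability at least $c\eps^2$, and the union again has probability at least $c\sqrt\theta$.

On the union, replace $\sigma$ by $(u\ u')\sigma$. This detaches $\Fb\cup\{u\}$ as a separate cycle, the only one that closes during $J_i$. So the map is injective. It preserves $\CF_{t_i}$ and $\Sigma_{t_{i+1}}$, and hence $\phi_i$. It changes the weight by a factor $e^{\pm2}$ and decreases $D_i$ by the useful length $|\Fb|+1$. Thus $|e^{\ii\theta D_i}-\phi_i|\ge c$ for at least one of the two permutations. Since $\E[|e^{\ii\theta D_i}-\phi_i|^2\mid\Sigma_{t_i}]=\E[1-|\phi_i|^2\mid\Sigma_{t_i}]$, this proves \eqref{eq:contract}.
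\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fourier}(ii)]
Here $N=n$, and we may assume that $\Lambda$ is large. If $\theta\le K^{-2}$, let $g$ be as in Lemma~\ref{lem:scales} with $\lambda=K\theta$. Then $\sqrt\Lambda\le g\le\bar n$, and we put $m':=\min\{m,\lfloor g\rfloor\}$. Otherwise put $m':=m$. In both cases $m'\gtrsim\Lambda^{3/10}$.

Let $W$ be the set of the last $m'$ points. Cut the cycles that meet $W$ into $m'$ \emph{segments}, each running from a point of $W$ until just before the next return to $W$. A segment consists of one point of $W$ followed by at most one open arc of time $n-m'$. Under $\tilde\P$, given the segments, they are joined by a uniform permutation. So the cycle through a given segment is obtained by drawing $U$ uniformly from $[0,1]$ and including every other segment independently with probability $U$. By \eqref{eq:tilde}, the next two estimates may be proved under $\P$.

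{\bf Many segments are useful.} Let $\Phi$ be the number of segments of useful length. We claim that $\Phi\ge c\Lambda^{1/20}$, except with probability $C\exp(-c\Lambda^{1/20})$.

Suppose that $\theta>K^{-2}$. By reversal, the number of segments of length $1$ has the law of $|\{i\le m:\sigma_i\le m\}|$. By \eqref{eq:sampling} this dominates a binomial variable with $\lfloor m/2\rfloor$ trials and success probability $cm/\bar n$. Its mean is at least $c\bar n^{1/5}$, which suffices.

If $\theta\le K^{-2}$ and $\lfloor g\rfloor\le m$, the claim is Lemma~\ref{lem:scales}(b). If $\lfloor g\rfloor>m$, the lemma provides $cg$ useful arcs at time $n-\lfloor g\rfloor$. Let $Z_u$ be the number of these that are still untouched at time $u$. By \eqref{eq:rule}, $Z_u-Z_{u+1}$ is at most the sum of two conditionally independent Bernoulli variables with means at most $\omega_uZ_u$. Define $a_{n-m}:=1/10$ and $a_u:=(1-2.2\,\omega_u)a_{u+1}$. Since $e^a-1\le1.1a$ for $0\le a\le1/10$, the process $e^{-a_uZ_u}$ is a supermartingale. As $\eps g\le1$, the initial value of $a_u$ is at least $c(m/g)^{2.2}$. So the conditional mean of $e^{-Z_{n-m}/10}$ is at most
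\[
\exp(-c\,m^{2.2}g^{-1.2})\le\exp(-c\,\bar n^{0.12})\le\exp(-c\,n^{0.06}),
\]
and the claim follows.

{\bf Random points meet many segments.} We claim that $80$ independent uniform points meet at least $50$ segments, except with probability $O(\Lambda^{-3})$. Put $\delta:=\beta+\eps+1/m'+m/n$. Then $\delta\lesssim\Lambda^{-3/10}$, because $\Lambda\le\beta^{-2}$. Except with probability $O(\delta^{10})$, at most $10$ of the points lie in $W$ or repeat an earlier point.

Call a step before time $n-m'$ an \emph{incident} if it links two arcs that contain sampled points, or if it exposes a sampled point which closes a cycle or attaches to such an arc. By Lemma~\ref{lem:switch}, the conditional probabilities of incidents always sum to at most $C\delta$. So there are at most $10$ incidents, except with probability $O(\delta^{10})$. Each incident costs at most two open sampled arcs. At least $80-10-20=50$ such arcs therefore remain at time $n-m'$, and they lie in different segments.

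{\bf Conclusion.} With independent uniform points $x_1,\dots,x_{80},y_1,\dots,y_{80}$, we have
\[
\tilde\E[\psi(|\CC_s|/n)e^{\ii\theta|\CC_s|}]=\tilde\E[e^{\ii\theta|\CC_s|};\ \text{all }x_i\in\CC_s,\ \text{all }y_i\notin\CC_s].
\]
Condition on the segments and on these points. Suppose that $\Phi\ge c\Lambda^{1/20}$ and that each of the two samples meets at least $50$ segments. The event on the right is then empty unless $s$ lies in a segment. It forces at least $40$ other segments into the cycle and at least $40$ out of it. Given $U$, each useful segment containing neither $s$ nor a sampled point contributes a factor $|1-U+Ue^{\ii\theta l}|\le e^{-cU(1-U)}$. So the conditional expectation has modulus at most
\[
\int_0^1\big(u(1-u)\big)^{40}e^{-cu(1-u)(\Phi-161)}\,du\lesssim\Phi^{-40}\lesssim\Lambda^{-2}.\qedhere
\]
\end{proof}

\section{Discussion and Open Questions}\label{sec:disc}

\textbf{The range of the local limit theorem.} By a diagonal argument, $\delta$ in Theorem~\ref{thm:llt}(i) may tend to $0$ sufficiently slowly. We have not determined the optimal range. The mixing time of the logistic walk suggests that it is $\min\{k,n-k\}\gg1+(n\eps)^2$.

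\medskip\noindent
\textbf{Finer results for $q>1$.} Theorems~\ref{thm:mean}, \ref{thm:law} and~\ref{thm:coal} hold on both sides of $q=1$, whereas Theorems~\ref{thm:diam} and~\ref{thm:llt} are proved only for $q<1$. For $q>1$, a cycle that alternates between the two halves of $[n]$ has even length, so a local limit theorem would have to account for parity.

\medskip\noindent
\textbf{Band models.} The Mallows weight enters Proposition~\ref{prop:link} only through switching, the limit \eqref{eq:permuton} and Lemma~\ref{lem:jump}. We therefore expect the same coalescent limit for other one-dimensional band models, including those of \cite{Zho,DH} and the interchange process on a path. The rate $\gamma$ should then be $2$ divided by the variance of the displacement of a point. We do not prove this here.

\end{document}
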